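# Long-Lived and Radiating Quasiperiodic Envelope Solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse quadratic solitons in quasiperiodic quasi-phase-matching gratings with a small mean block length $\varepsilon$, and prove that their fate depends on the smoothness of the function that positions the domain walls. If this function is analytic, there are exponentially localised *quasiperiodic solitons* that survive over distances $\exp(c\varepsilon^{-1/3})$. Such gratings approximate the Fibonacci superlattice as closely as desired. In the Fibonacci superlattice itself the soliton survives over an algebraically long distance, but it *must radiate*, at a mean rate of at least $c\varepsilon^2$.

---

A solitary wave in a homogeneous medium can travel forever because its propagation constant lies outside the spectrum of linear waves. A modulation along the propagation direction removes this protection, since it supplies wavenumbers that couple a bound state to radiation [1,2]. For a rapid *periodic* modulation all these wavenumbers are large and the coupling is very weak. This underlies the averaged description of solitons in quasi-phase-matching (QPM) gratings [3].

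A *quasiperiodic* modulation has a dense set of wavenumbers, so resonances cannot be avoided. Nevertheless, Clausen, Kivshar, Bang, and Christiansen [4] found numerically that a beam in a Fibonacci superlattice traps itself into a quasiperiodic soliton, which they followed for 100 diffraction lengths. Later studies of two-period [5] and generalised Fibonacci gratings [6] derived averaged equations formally, thereby discarding the resonances. Rigorous, exponentially accurate averaging is known for rapidly forced evolution equations [7], but it requires control of Gevrey norms of the solution, which is not available *a priori* over long distances. In spin systems, smooth quasiperiodic drives give stretched-exponential lifetimes, while power laws are expected for Fibonacci step drives [8].

*How long does a quasiperiodic soliton live, and which property of the grating decides this?* In this Letter we prove, for the unaveraged equations, that quasiperiodic solitons persist over stretched-exponentially long distances when the domain walls follow an analytic law. We also prove that in the Fibonacci superlattice they necessarily lose power at an algebraic rate. To our knowledge, neither statement was known before.

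We consider the model of Ref. [4] for the fundamental wave (FW) and its second harmonic (SH),

$$
iw_z+\tfrac12w_{xx}+d(z)w^*ve^{-i\beta z}=0,\qquad iv_z+\tfrac14v_{xx}+d(z)w^2e^{i\beta z}=0. \tag{1}
$$

Let $\tau$ be the golden ratio, $\alpha=1/\tau$, and let $\{\cdot\}$ denote the fractional part. The grating has $d=+1$ when $z/\varepsilon$ lies in one of the intervals $[Z_j,Z_j+\frac12)$, and $d=-1$ otherwise, where

$$
Z_j=j+h(\theta_j),\qquad \theta_j=\{j\alpha\}. \tag{2}
$$

The 1-periodic *hull function* $h$ satisfies $\inf[\frac12+h(\theta+\alpha)-h(\theta)]>0$. The sawtooth $h_F(\theta)=-b\{\theta\}$, with $b=1/\sqrt5$, gives blocks of lengths $\varepsilon b\tau^2$ and $\varepsilon b\tau$ in Fibonacci order. For $\varepsilon=0.2$ these are the blocks of Ref. [4].

The Fejér means of $h_F$ are admissible analytic hull functions and converge to $h_F$ in $L^1$. The corresponding gratings differ from the Fibonacci one on a set of density at most $2\|h-h_F\|_{L^1}$, so *all* their Fourier amplitudes are as close to the Fibonacci amplitudes as we wish.

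We match to a peak of the grating, $\beta=G/\varepsilon+\Delta$ with $G=2\pi(m+n\alpha)\ne0$, and assume that its amplitude

$$
g=2\int_0^{1/2}e^{-iGs}ds\int_0^1e^{-2\pi in\theta-iGh(\theta)}d\theta \tag{3}
$$

is nonzero. The case $\beta=82.25$ of Ref. [4] corresponds to $(m,n)=(2,1)$ and $\Delta=0$. Fix $\mu>0$ with $\mu_2=2\mu+\Delta>0$, and put $u=(\sqrt2|g|we^{-i\mu z},\,gve^{-i\mu_2z})$. Then

$$
iu_z=Au-N_f(u),\qquad N_f(u)=\big(fu_1^*u_2,\ \tfrac12f^*u_1^2\big), \tag{4}
$$

where $A=\mathrm{diag}(\mu-\frac12\partial_x^2,\ \mu_2-\frac14\partial_x^2)$ and $f=g^{-1}d\,e^{-iGz/\varepsilon}$ has mean value 1.

We write $F(z)=\int_0^z(f-1)\,dz'$, $\Lambda=\mathrm{diag}(1,2)$, $\langle x\rangle=(1+x^2)^{1/2}$, and $N_f'$ for the real-linear derivative of $N_f$. The bracket $\langle\cdot,\cdot\rangle$ is the real $L^2$ product. Norms and error terms refer to $H^1$ unless stated otherwise. The positive constants $C,c$ do not depend on $\varepsilon$.

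Let $\Phi=(W,V)$ be the ground state of the averaged problem $A\Phi=N_1(\Phi)$. It minimises $\langle Au,u\rangle$ at fixed $\mathrm{Re}\int u_1^{*2}u_2\,dx$. By the usual rearrangement argument it exists and is positive, even, and decreasing for $x>0$. We assume the Vakhitov–Kolokolov condition $dP/d\mu>0$, where $P=\langle\Lambda\Phi,\Phi\rangle$. This always holds for $\Delta=0$, where $P\propto\mu^{3/2}$.

**Theorem 1.** *Let $h$ be real-analytic and $\varepsilon$ sufficiently small. There is a profile $U(x,z)$, quasiperiodic in $z$ with basic wavenumbers $2\pi/\varepsilon$ and $2\pi\alpha/\varepsilon$, such that*

$$
|U|\le Ce^{-c|x|},\qquad \|U-\Phi\|\le C\varepsilon,\qquad U(z)-U(0)=iN_{F(z)}(\Phi)+O(\varepsilon^2). \tag{5}
$$

*For any input $u(0)\in H^1$, set $\delta=\|u(0)-U(0)\|+\exp(-c\varepsilon^{-1/3})$. Then the solution of Eq. (4) satisfies*

$$
\|u(z)-U(z)\|\le C(1+z)^2\delta\qquad\text{for } z\ge0,\ \ 1+z\le c\,\delta^{-1/5}. \tag{6}
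$$

Thus the input $U(0)$ follows the quasiperiodic profile with stretched-exponential accuracy over a stretched-exponential distance. The last formula in (5) describes oscillations locked to the grating, of the kind observed in Ref. [4].

**Theorem 2.** *Let $h=h_F$, let $\varepsilon$ be sufficiently small, and put $L=\varepsilon^{-1/10}$. Every solution with $\|u(0)-\Phi\|\le\varepsilon^{3/4}$ satisfies $\|u(z)-\Phi\|\le C\varepsilon^{11/20}$ for $0\le z\le L$, and*

$$
\max_{0\le z\le L}\ \int_{|x|>\sqrt L}|u(x,z)|^2dx\ \ge\ c\,\varepsilon^2L. \tag{7}
$$

For a well-localised input, the power in (7) has been emitted by the soliton, and no preparation of the input within this neighbourhood prevents the emission. In Theorem 1, with input $U(0)$, the same integral stays below $C\exp(-c\varepsilon^{-1/20})$.

We begin the proofs with the properties of $\Phi$ and of the Hessian $S=A-N_1'(\Phi)$. These are essentially known [9,10], and we include the short argument.

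**Lemma 1.** *The kernel of $S$ is spanned by $i\Lambda\Phi$ and $\Phi'$. The Fourier transforms $\hat W,\hat V$ are nonnegative. For some $\Gamma>0$,*

$$
\langle S\zeta,\zeta\rangle+\Gamma\langle\Lambda\Phi,\zeta\rangle^2\ge c\|\zeta\|^2\qquad\text{whenever }\zeta\perp i\Lambda\Phi,\ \Phi'. \tag{8}
$$

*Proof.* On real and imaginary parts, $S$ acts as
$$S_\pm=\begin{pmatrix}A_1\mp V&-W\\-W&A_2\end{pmatrix}.$$
The off-diagonal entries are negative, so the Perron–Frobenius principle applies. Hence the zero mode $\Lambda\Phi$ is the simple ground state of $S_-$, and $\Phi'$ is that of $S_+$ on odd functions.

Suppose $(Wp,-q)$ is an even zero mode of $S_+$. Its Wronskian with $\Phi'$ vanishes, so $2W''(0)W(0)p(0)=V''(0)q(0)$. Here $V''(0)\le0$. Also $W''(0)<0$, since otherwise $V\le\mu$ and $W$ would be convex. We may therefore take $q(0)>0$ and $p(0)\ge0$. The equations $(W^2p')'=2W^2q$ and $q''=4\mu_2q+4W^2p$ then force $q$ to increase for all $x>0$, which is impossible.

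By minimality, and since $\langle S\Phi,\Phi\rangle<0$, the operator $S_+$ has exactly one negative eigenvalue. The slope condition reads $\langle S_+^{-1}\Lambda\Phi,\Lambda\Phi\rangle<0$. By Weinstein's lemma [10], these facts make $S_+$ positive definite on $\{\Lambda\Phi,\Phi'\}^\perp$, and (8) follows.

Finally, replacing $\hat\Phi$ by $|\hat\Phi|$ preserves $\langle A\Phi,\Phi\rangle$. Minimality therefore forces $\hat W(k)\hat W(l)\hat V(k+l)\ge0$. Since $\hat W$ and $\hat V$ are analytic, taking $l=k$ gives $\hat V\ge0$, and then $l=0$ gives $\hat W\ge0$. ∎

We now construct the profile of Theorem 1. Put $z=\varepsilon Z(s)$, where $Z$ is piecewise linear with $Z(j)=Z_j$ and $Z(j+\frac12)=Z_j+\frac12$. This makes the domain walls equidistant in $s$, and Eq. (4) becomes

$$
iu_s=\varepsilon E(u),\qquad E(u)=\rho Au-N_\varphi(u),\qquad \rho=Z',\quad\varphi=\rho f .
$$

For $j=\lfloor s\rfloor$ we have $\theta_j=\alpha s-\alpha\{s\}$ modulo 1. Since $h$ is analytic, $\rho$ and $\varphi$ belong to the algebra of series

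$$
a(s)=\sum_pa_p(s)e^{2\pi ip\alpha s},\qquad |a|_r=\sum_pe^{r|p|}\sup_s\|a_p(s)\|<\infty, \tag{9}
$$

with bounded 1-periodic coefficients $a_p$. We choose $r>0$ so that $|\rho|_{2r}$ and $|\varphi|_{2r}$ are finite. We use the same norm for vector- and operator-valued series, complexifying when necessary. The long-range mean is $\bar a=\int_0^1a_0\,ds$, and $\bar\rho=\bar\varphi=1$.

Fix a small constant $\kappa$ and set
$$K=(\kappa/\varepsilon)^{1/3}.$$
We call a quantity *negligible* if it is $O(e^{-cK})$. Let $Ia$ be the zero-mean primitive of the part of $a-\bar a$ with $|p|\le K$. For $p\ne0$,
$$(Ia)_p(s)=(e^{2\pi ip\alpha}-1)^{-1}\int_0^1e^{2\pi ip\alpha t}a_p(s+t)\,dt .$$
Since $|e^{2\pi ip\alpha}-1|\ge c/|p|$, we have $|Ia|_r\le CK|a|_r$ and $|Ia|_r\le C|a|_{2r}$. The discarded harmonics sum to at most $e^{-rK}|a|_r$.

In the transverse variable we use the Banach algebra $X$ with norm
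$$\|U\|_X=\sum_{a=0,\pm\sigma}\int e^{\sigma|k|}\,\big|\widehat{e^{ax}U}(k)\big|\,dk .$$
The function $\Phi$ solves an analytic ODE and tends exponentially to zero, so it is analytic and decays exponentially in a strip. Hence $\Phi,A\Phi\in X$ for small $\sigma$, and $A^{-1}$ is bounded on $X$. Writing $x^jU=(x^j/\cosh\sigma x)(U\cosh\sigma x)$ shows that

$$
\sum_{j\le2}\int e^{\sigma|k|}|\partial_k^j\hat U|\,dk\le C\|U\|_X. \tag{10}
$$

In particular, both $U$ and $\hat U$ decay exponentially. The Fourier multiplier $\chi=(1+e^{-K}\cosh k)^{-1}$ satisfies $\|\chi\|\le C$ and $\|\chi A\|\le CK^2$ on $X$. The operator $(1-\chi)A:X\to H^2$ is negligible.

We seek an even $U=\Phi+\psi+\tilde U$, where $\psi\perp i\Lambda\Phi$ is independent of $s$ and $\tilde U$ has zero mean, together with a real number $\lambda$, such that

$$
\tilde U=-i\varepsilon\chi IE(U),\qquad \overline{E(U)}=\lambda\, i\Lambda\Phi. \tag{11}
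$$

The second equation is equivalent to

$$
A^{-1}(S\psi-\lambda i\Lambda\Phi)=-\overline{\rho\tilde U}+A^{-1}\big[N_1(\psi)+\overline{N_\varphi(U)-N_\varphi(\Phi+\psi)}\big]. \tag{12}
$$

The operator $A^{-1}N_1'(\Phi)$ is compact on $X$, being a convolution in $k$ followed by multiplication by a decaying function. The left side of (12) is thus a Fredholm map of index zero from the pairs $(\psi,\lambda)$ to the even part of $X$. It is injective by Lemma 1, and hence invertible.

Near zero, the right side of (12) has a small Lipschitz constant in $\psi$ and a bounded one in $\tilde U$. The first equation in (11) has Lipschitz constant $C\varepsilon K^3=C\kappa$. For a large $C_1$ and then a small $\kappa$, we therefore have a contraction in the norm $\|\psi\|_X+|\lambda|+C_1|\tilde U|_r$. The image of zero is $O(\varepsilon)$, and so is the fixed point.

By construction, $U_s=-i\varepsilon E(U)-\varepsilon\lambda\chi\Lambda\Phi$, up to $\varepsilon$ times a term negligible in $H^2$. Take the product with $\Lambda U$ and average over $s$. The left side averages to zero, and $\langle iE(U),\Lambda U\rangle=0$ by gauge invariance. Hence $\lambda$ is negligible, and

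$$
iU_z=AU-N_f(U)+\mathcal R,\qquad \|\mathcal R\|_{H^2}\le Ce^{-cK}. \tag{13}
$$

We have $E(\Phi)=-N_{\varphi-\rho}(\Phi)$, and the $p$th harmonic of $E(U)-E(\Phi)$ is $O(\varepsilon e^{-r|p|})$. Inserting this in (11) completes (5). The functions $U$ and $Z(s)-s$ are continuous functions of $(s,\alpha s)$ on the torus. Since $\inf Z'>0$, the change from $s$ to $Z$ is induced by a homeomorphism of the torus, so $U$ is also quasiperiodic in $z$.

A small residual alone does not give a long lifetime, because perturbations might grow exponentially. We exclude this by treating low and high transverse wavenumbers separately, in the spirit of Ref. [11]. Let $\Pi$ be the projection on $|k|\le K$, and let the superscript $t$ denote the transpose.

**Lemma 2.** *Let $B$ and $\Theta=-\Theta^t$ be constant real-linear operators on the range of $\Pi$ that commute with $x\to-x$. Let $e_1$ be an even and $e_2$ an odd vector in that range. Assume that*

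- *$B=-i\Pi S\Pi+O(\kappa)$ from $H^1$ to $H^{-1}$, and $\|B\|\le CK^2$;*
- *$\Theta=i+O(\kappa)$ on $H^{-1}$, $e_1=i\Lambda\Phi+O(\kappa)$, and $e_2=\Phi'+O(\kappa)$;*
- *$B^t\Theta+\Theta B$, $Be_1$, and $Be_2$ are $O(\nu)$.*

*If $\kappa$ is small, solutions of $\zeta_t=[B+O(\nu)]\zeta$ obey $\|\zeta(t)\|\le C(1+t)\|\zeta(0)\|$ as long as $K^2\nu(1+t)^3\le c$.*

*Proof.* The operator $Q=\Theta B$ satisfies $Q-Q^t=O(\nu)$ and $QB+B^tQ=(\Theta B+B^t\Theta)B=O(K^2\nu)$. Also $B^t\Theta e_1=O(\nu)$ in $H^{-1}$. Therefore the functional
$$\mathcal W(\zeta)=\langle Q\zeta,\zeta\rangle+\Gamma\langle\Theta e_1,\zeta\rangle^2$$
changes at a rate $O(K^2\nu)\|\zeta\|^2$.

Write $\zeta=\zeta_\perp+a_1e_1+a_2e_2$ with $\zeta_\perp\perp i\Lambda\Phi,\Phi'$. Antisymmetry and parity give $\langle\Theta e_1,e_j\rangle=0$, so $\mathcal W(\zeta)=\mathcal W(\zeta_\perp)+O(\nu)\|\zeta\|^2$. By (8), $\mathcal W(\zeta_\perp)\ge c\|\zeta_\perp\|^2$. Testing the equation against $i\Lambda\Phi$ and $\Phi'$ gives $|\dot a_j|\le C(\|\zeta_\perp\|+\nu\|\zeta\|)$. For $\zeta_*=\sup_{[0,t]}\|\zeta\|$ we conclude that
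$$\zeta_*\le C(1+t)\big[\|\zeta(0)\|+(K^2\nu(1+t))^{1/2}\zeta_*\big],$$
and the last term can be absorbed. ∎

At high wavenumbers averaging fails, but the waves cross the soliton too quickly to be strongly amplified. The next lemma makes this precise.

**Lemma 3.** *Let $M(z)=N'_{f(z)}(U(z))$, with $f$ bounded and $U(z)$ bounded in $X$. Let $K$ be large, and consider an interval of length at most $e^{\sigma K/6}-1$. Suppose that, over each subinterval of length $t$, the propagator of $i\eta_z=\Pi(A-M)\Pi\eta$ on the range of $\Pi$ has norm at most $C(1+t)$. Then the propagator of $i\eta_z=(A-M)\eta$ has norm at most $C(1+t)^2$.*

*Proof.* We use the smoothing estimates of Kenig, Ponce, and Vega [12] for $y_z+iAy=\mathcal F$. The free flow maps $L^2$ to $L_x^\infty L_z^2$ with a gain of half a derivative. The Duhamel term maps $L^1_xL^2_z$ to $L^\infty_zL^2_x$ with a gain of half a derivative, and to $L_x^\infty L_z^2$ with a gain of one derivative. For a smooth cutoff $P_0$ to $|k|\ge k_0\ge1$, the kernel of $P_0\partial_x^{-1}$ has $L^1$ norm $C/k_0$. Hence

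$$
\begin{aligned}
\sup_z\|P_0y\|_{L^2}&\le\|y(0)\|_{L^2}+C\|\langle x\rangle\mathcal F\|_{L^2_{x,z}},\\
\|\langle x\rangle^{-1}P_0y\|_{L^2_{x,z}}&\le C\|y(0)\|_{L^2}+Ck_0^{-1}\|\langle x\rangle\mathcal F\|_{L^2_{x,z}}.
\end{aligned} \tag{14}
$$

Take the subinterval to be $[0,t]$. Introduce the Fourier multiplier
$$\omega(k)=\langle k\rangle\, b_*^{\min(|k|/K,\,1)},\qquad 0\le\ln b_*\le\sigma K/2.$$
It satisfies $|\omega'|\le C\omega$ and $\omega(k)/\omega(l)\le Ce^{\sigma|k-l|}$. Consider the kernel $\omega(k)\hat M(k-l)/\omega(l)$ and its derivatives $\partial_k$, $\partial_l$, $\partial_k\partial_l$. By (10), all four are bounded by integrable functions of $k-l$. Thus $\langle x\rangle\omega M\omega^{-1}\langle x\rangle$ is bounded on $L^2$, uniformly in $b_*$, $K$, and $z$.

Apply (14) to $y=\omega\eta$, with $\mathcal F=i\omega M\omega^{-1}y$. Put $a=\sup_{[0,t]}\|\eta\|$ and $Y=\|\langle x\rangle^{-1}y\|_{L^2_{x,z}}$. Since $\|(1-P_0)y\|_{L^2}\le C(k_0)a$, we obtain
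$$Y\le C\|y(0)\|_{L^2}+C(k_0)\sqrt t\,a+Ck_0^{-1}Y .$$
Fixing $k_0$ large absorbs the last term. The first line of (14) then gives $\sup\|y\|_{L^2}\le Cb_*\|\eta(0)\|+C(1+t)^{1/2}a$. As $\omega=b_*\langle k\rangle$ for $|k|>K$,
$$\sup\|(1-\Pi)\eta\|\le C\|\eta(0)\|+C(1+t)^{1/2}a/b_* .$$

The part $\Pi\eta$ solves the truncated equation with source $-\Pi M(1-\Pi)\eta$. By Duhamel's formula,
$$a\le C(1+t)^2\|\eta(0)\|+C(1+t)^{5/2}a/b_* .$$
The choice $b_*=2C(1+t)^{5/2}$ is admissible and finishes the proof. ∎

*Proof of Theorem 1.* In the variable $s$, the truncated linearisation about $U$ is $\eta_s=\varepsilon\mathcal L\eta$, with $\mathcal L=-i\Pi[\rho A-N_\varphi'(U)]\Pi$. We reduce it to nearly constant coefficients, as is done for finite systems in Ref. [13].

Measure operators by the larger of their norms on $H^1$ and on $H^{-1}$. Then $|\mathcal L|_r\le CK^2$, while $\mathcal L$ is bounded uniformly in $K$ as a series of maps $H^1\to H^{-1}$. Since $\varepsilon K^3=\kappa$, the equation
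$$T=1+\varepsilon I(\mathcal LT-TB),\qquad B=\overline{\mathcal LT},$$
can be solved by contraction, with $\bar T=1$ and $|T-1|_r\le C\kappa$. The series $\mathcal LT-TB$ has zero mean. Hence, with a negligible $\nu$,

$$
T_s=\varepsilon[\mathcal LT-TB+O(\nu)],\qquad \zeta_s=\varepsilon[B+O(\nu)]\zeta\quad\text{for }\zeta=T^{-1}\eta. \tag{15}
$$

We now check the hypotheses of Lemma 2. First, $B=\bar{\mathcal L}+\overline{\mathcal L(T-1)}=-i\Pi S\Pi+O(\kappa)$ from $H^1$ to $H^{-1}$.

Next, the Hamiltonian identity $\mathcal L^ti+i\mathcal L=0$ gives
$$(T^tiT)_s=-\varepsilon\,[B^t(T^tiT)+(T^tiT)B+O(\nu)].$$
Averaging shows that $\Theta=\overline{T^tiT}$ satisfies $B^t\Theta+\Theta B=O(\nu)$.

Finally, by (13) and the gauge and translation symmetries, $\Pi i\Lambda U$ and $\Pi U_x$ solve the truncated equation with negligible error. Their images under $T^{-1}$ are bounded approximate solutions of (15), so the means $e_1,e_2$ of these images satisfy $Be_j=O(\nu)$. All operators commute with $x\to-x$, because $U$ is even.

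Since $z=\varepsilon s+O(\varepsilon)$, Lemmas 2 and 3 bound the full linearised propagator by $C(1+t)^2$ for $t\le e^{cK}$. The difference $\eta=u-U$ solves the linearised equation with a source of norm at most $C(e^{-cK}+\|\eta\|^2)$. Therefore $a=\sup_{[0,z]}\|\eta\|$ obeys
$$a\le C(1+z)^2\|\eta(0)\|+C(1+z)^3(e^{-cK}+a^2).$$
Choose the constant in the definition of $\delta$ small enough that $1+z\le\delta^{-1/5}$ lies within the range of the linear bound and implies $(1+z)e^{-cK}\le\delta$. A continuity argument then gives (6) as long as $(1+z)^5\delta$ is small. This bound also continues the local $H^1$ solution over the whole interval. ∎

We turn to the Fibonacci superlattice. Here the profile construction fails, because $h_F$ has a jump. We will show that the jump gives the soliton a sequence of kicks proportional to
$$\xi=\big(WV,\ -\tfrac12W^2\big).$$
We must first prove that such a kick radiates. A nonvanishing condition of this golden-rule type is commonly taken as a hypothesis [2], but here it can be established for every ground state.

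Write $\underline\eta=(\eta,\eta^*)\in\mathbb C^4$. The equation $i\eta_z=S\eta$ becomes $i\underline\eta_z=\mathcal H\underline\eta$, where $\mathcal H=\mathrm{diag}(A,-A)+\mathcal M(x)$ and the matrix $\mathcal M$ decays exponentially. A dot denotes the bilinear product in $\mathbb C^4$.

**Lemma 4.** *On some compact interval of real $\Omega$ there is a smooth family of bounded solutions of $\mathcal H^t\psi_\Omega=\Omega\psi_\Omega$ with $\int\psi_\Omega\cdot\underline\xi\,dx\ne0$. For $a(\Omega)$ smooth and supported in this interval, the packet $\Psi_a=\int a(\Omega)e^{i\Omega z}\psi_\Omega\,d\Omega$ satisfies, for every $N$,*

$$
\|\Psi_a(z)\|\le C\|a\|_{L^2},\qquad |\Psi_a(x,z)|\le C_{N,a}\langle x\rangle^N\langle z\rangle^{-N}. \tag{16}
$$

*Proof.* The free resolvent $\mathcal G_\Omega=[\mathrm{diag}(A,-A)-\Omega]^{-1}$ has a diagonal kernel of size $O(|\Omega|^{-1/2})$ for large complex $\Omega$. For $|\Omega|\ge\Omega_0$, the Neumann series therefore defines
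$$J_\Omega=(1+\mathcal M\mathcal G_\Omega)^{-1}\underline\xi\in L^1,\qquad R_\Omega=\mathcal G_\Omega J_\Omega .$$
We have $(\mathcal H-\Omega)R_\Omega=\underline\xi$ and $|R_\Omega|\le C|\Omega|^{-1/2}$. These functions are analytic off the real axis, with continuous boundary values from either side, which we label $\pm$.

For real $\Omega$, two channels are open. Each carries two plane waves $e_\Omega=e^{\pm ikx}$, and each plane wave defines a bounded solution $\psi_\Omega=(1+\mathcal G_+\mathcal M^t)^{-1}e_\Omega$. Moreover,
$$\int\psi_\Omega\cdot\underline\xi\,dx=\int e_\Omega\cdot J_+\,dx .$$

Suppose that all four overlaps vanish for all real $|\Omega|>\Omega_0$. The kernel of $\mathcal G_+-\mathcal G_-$ is proportional to $\cos k(x-x')$ in each open channel, so $(\mathcal G_+-\mathcal G_-)J_+=0$. It follows that $J_+=J_-$ and $R_+=R_-$. Thus $R_\Omega(x)$ is analytic for $|\Omega|>\Omega_0$ and vanishes at infinity. Its Laurent coefficients are $-c_j(x)$, where $c_j=\mathcal H^j\underline\xi$. Cauchy's estimate gives

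$$
\sup_x|c_j(x)|\le C\,\Omega_1^j,\qquad\Omega_1=2\Omega_0. \tag{17}
$$

We contradict (17) on the imaginary axis. The functions $\tilde W(y)=W(iy)$ and $\tilde V(y)=V(iy)$ satisfy

$$
\begin{gathered}
\tilde W''=2(\tilde V-\mu)\tilde W,\qquad \tilde V''=2\tilde W^2-4\mu_2\tilde V,\\
\tfrac12\tilde W'^2+\tfrac14\tilde V'^2+\mu\tilde W^2+\mu_2\tilde V^2=\tilde W^2\tilde V .
\end{gathered} \tag{18}
$$

By Lemma 1, their Taylor coefficients at zero are nonnegative. By Pringsheim's theorem, the series converge on the whole interval of existence $[0,y_*)$, so both functions are positive, increasing, and convex there. Their product obeys
$$(\tilde W\tilde V)''\ge2(\tilde W\tilde V)^{3/2}-C\tilde W\tilde V,$$
so $y_*<\infty$. Also $\tilde V\to\infty$ as $y\to y_*$, since otherwise the solution could be continued.

By (17), the sequence $(\Omega_1^{-j}c_j)_{j\ge0}$ solves the equations $\mathcal Hc_j=c_{j+1}$ as a linear ODE in $\ell^\infty$ with analytic coefficients. It therefore continues to $x=iy$ for $y<y_*$. Its FW and SH parts $\mathbf p,\mathbf q$ satisfy, in the $\ell^\infty$ norm,
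$$|\mathbf p''|\le(2\tilde V+C)|\mathbf p|+2\tilde W|\mathbf q|,\qquad |\mathbf q''|\le4\tilde W|\mathbf p|+C|\mathbf q| .$$
Differentiating the first line of (18) shows that $e^{C'y}(\tilde W',\tilde V')$ is a supersolution of this system for large $C'$. Comparison of the corresponding Volterra inequalities, starting at some $y_0>0$, gives $|\mathbf p|\le C\tilde W'$ on $[y_0,y_*)$.

The term $j=0$ shows that $|\mathbf p|\ge\tilde W\tilde V$, whereas (18) gives $\tilde W'\le\tilde W(2\tilde V)^{1/2}$. Hence $\tilde V$ is bounded, a contradiction. So one overlap is nonzero at some $\Omega$, and by continuity on an interval.

It remains to prove (16). We use $\psi_\Omega=e_\Omega-\mathcal G_+\mathcal M^t\psi_\Omega$. Since $\mathcal M$ decays exponentially, $\mathcal M^t\psi_\Omega$ is smooth in $\Omega$ with values in an exponentially weighted $L^1$ space. Thus $|\partial_\Omega^N\psi_\Omega|\le C_N\langle x\rangle^N$, and integration by parts in $\Omega$ gives the second bound.

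For the first bound, fix the source point $x'$ in the kernel of $\mathcal G_+$. Plancherel's theorem in $k(\Omega)$ bounds the $L^2_x$ norm of each open-channel term by $C\|a\|_{L^2}|\mathcal M(x')|$. The closed-channel kernels are square integrable and obey the same bound. Integrating over $x'$ and adding the free packet gives the $L^2$ estimate. The identity $\mathcal H^t\Psi_a=\Psi_{\Omega a}$ upgrades it to $H^1$. ∎

*Proof of Theorem 2.* We first show that the soliton survives up to $z=L$. The $j$th positive domain contributes to $\int f\,dz$ an amount proportional to $\varepsilon e^{-iGZ_j}=\varepsilon e^{i\gamma\theta_j}$, where
$$\gamma=Gb-2\pi n=2\pi(m-n\tau)/\sqrt5\ne0 .$$
The first $N$ points $\theta_j$ have discrepancy $O(N^{-1}\ln N)$. Koksma's inequality [14] therefore gives $|F|\le\nu_0=C\varepsilon\ln(1/\varepsilon)$ on $[0,L]$.

Now take $K=\ln^2(1/\varepsilon)$, $M=N_f'(\Phi)$, and $T=1+i\Pi N_F'(\Phi)\Pi$. The substitution $\eta=T\zeta$ turns the truncated equation into $\zeta_z=[-i\Pi S\Pi+O(K^2\nu_0)]\zeta$. Lemma 2 applies with $\Theta=i$, $e_1=\Pi i\Lambda\Phi$, and $e_2=\Pi\Phi'$. Lemma 3 then bounds the full propagator by $CL^2$.

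The function $u-\Phi-iN_F(\Phi)$ solves the full linearised equation with a source that is $O(\nu_0)$ plus a quadratic term. Its maximal norm $a$ thus obeys $a\le CL^2\varepsilon^{3/4}+CL^3(\nu_0+a^2)$. By continuity,
$$\|u-\Phi\|\le D=C\varepsilon^{11/20}\quad\text{on }[0,L].$$

To detect the radiation, we compare the beam with itself one almost-period later. Let $\ell_0$ be a large constant. Choose a Fibonacci number $q$ comparable to $\ell_0/\varepsilon$ for which $\vartheta=\{q\alpha\}$ is comparable to $1/q$; every second Fibonacci number has the latter property. Then
$$Z_{j+q}=Z_j+q-b\vartheta+b\,\mathbf 1_{\{\theta_j\ge1-\vartheta\}} .$$
With $\ell=\varepsilon(q-b\vartheta)$, the grating $d(z+\ell)$ equals $d(z)$ except that the positive domains with $\theta_j\ge1-\vartheta$ are displaced by $\varepsilon b$. We call these *flips*. For the golden rotation, successive visits to an interval of length $\vartheta$ are between $c/\vartheta$ and $C/\vartheta$ steps apart. So the flip positions $z_j=\varepsilon Z_j$ are between $c\ell_0$ and $C\ell_0$ apart.

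The function $\tilde u(z)=\big(u_1(z+\ell),\,e^{-iG\ell/\varepsilon}u_2(z+\ell)\big)$ solves Eq. (4) with $\tilde f=g^{-1}d(z+\ell)e^{-iGz/\varepsilon}$. Since $e^{-iG\ell/\varepsilon}=1+O(\varepsilon)$, the difference $\eta=\tilde u-u$ is $O(D)$ on $[0,3L/4]$. It satisfies

$$
\eta_z+iS\eta=iN_{\tilde f-f}(\tilde u)+iN_{f-1}'(\Phi)\eta+O(D^2). \tag{19}
$$

At a flip, $e^{-iGZ_j}=e^{iGb}+O(\varepsilon)$. The second integral in (3) equals $(e^{iGb}-1)/(i\gamma)$. Consequently,
$$\int_{\rm flip}(\tilde f-f)\,dz=\frac{2\varepsilon}{g}e^{-iGZ_j}(e^{-iGb}-1)\int_0^{1/2}e^{-iGs}ds=-i\gamma\varepsilon+O(\varepsilon^2).$$
Each flip therefore gives $\eta$ the kick $\varepsilon\gamma\xi+O(\varepsilon D)$.

By Lemma 4, we can choose $a_0$ so that the rapidly decaying function $\mathcal C(z)=\int\Psi_{a_0}(z)\cdot\underline\xi\,dx$ has $\mathcal C(0)=1$. We then fix $\ell_0$ so large that $\sum_{i\ne j}|\mathcal C(z_i-z_j)|\le\frac12$ for every flip $j$. Define
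$$\Psi(z)=\sum_{L/4\le z_j\le L/2}\Psi_{a_0}(z-z_j).$$
This is the packet with amplitude $a=a_0\sum_je^{-i\Omega z_j}$. The Fourier transform of $|a_0|^2$ decays rapidly and the $z_j$ are separated, so $\|a\|_{L^2}^2\le CL$. By (16), both $\Psi$ and $\Psi_z$ have norm at most $C\sqrt L$.

The pairing $\int\Psi\cdot\underline\eta\,dx$ is conserved by the left side of (19). Between $z=0$ and $z=3L/4$, the terms on the right change it as follows.

- The kicks contribute $\varepsilon\gamma\sum_{i,j}\mathcal C(z_i-z_j)$, whose modulus is at least $c\varepsilon L$. The error is $O(\varepsilon DL^{3/2}+\varepsilon\sqrt L)$, including flips cut by the endpoints.
- The second term contributes $O(\nu_0DL^{3/2})$. To see this, write $f-1=F_z$, integrate by parts, and use $\|\eta_z\|_{H^{-1}}\le C(D+|\tilde f-f|)$.
- The last term contributes $O(D^2L^{3/2})=O(\varepsilon^{21/20}L)$.

All the errors are $o(\varepsilon L)$. The pairing therefore has modulus at least $c\varepsilon L$ at one of the two endpoints.

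At either endpoint, $|z-z_j|\ge L/4$ for every packet in $\Psi$. By (16), the contribution of $|x|\le\sqrt L$ is then smaller than any power of $\varepsilon$. The Cauchy–Schwarz inequality gives $\|\eta\|_{L^2(|x|>\sqrt L)}\ge c\varepsilon\sqrt L$. Hence (7) holds at one of the points $0$, $\ell$, $3L/4$, $3L/4+\ell$. ∎

Theorem 1 extends beyond the golden ratio, since $\alpha$ entered its proof only through the bound on $I$. If $|e^{2\pi ip\alpha}-1|\ge c|p|^{-\varsigma}$, the exponent $1/3$ becomes $1/(\varsigma+2)$. For a periodic grating, with $h$ constant and $n=0$, the operator $I$ is bounded and the exponent is $1/2$.

For $\Delta=0$, the scaling $(w,v)\to\lambda^2(w,v)(\lambda x,\lambda^2z)$ converts small $\varepsilon$ into small power in a *fixed* grating, with $\varepsilon\propto P^{2/3}$. An analytic grating thus supports quasiperiodic solitons of arbitrarily small power, which live for at least $\exp(cP^{-2/9})$.

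Finally, we point out the limits of these results. They are asymptotic in $\varepsilon$, with constants that depend on $h$ and have not been computed. They concern inputs close to the soliton, and do not describe its formation from the strong Gaussian beam simulated in Ref. [4]. The rate in (7) suggests that a Fibonacci soliton decays over a distance of order $\varepsilon^{-2}$, but we have proved the loss only up to $z=\varepsilon^{-1/10}$. We have also not proved that the exponent $1/3$ is optimal.

In conclusion, we have established the existence and stability of quasiperiodic envelope solitons over stretched-exponentially long distances in binary QPM gratings with a dense spectrum. We have also shown that solitons in the Fibonacci superlattice radiate at a mean rate of at least $c\varepsilon^2$, and have traced this loss to the jump of the hull function. Smoothing the jump changes the Fourier amplitudes of the grating arbitrarily little, and for small $\varepsilon$ it reduces the loss below every power of $\varepsilon$.

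---

[1] D. E. Pelinovsky and J. Yang, SIAM J. Appl. Math. **64**, 1360 (2004).

[2] A. Soffer and M. I. Weinstein, J. Stat. Phys. **93**, 359 (1998).

[3] C. B. Clausen, O. Bang, and Yu. S. Kivshar, Phys. Rev. Lett. **78**, 4749 (1997); J. F. Corney and O. Bang, Phys. Rev. E **64**, 047601 (2001).

[4] C. B. Clausen, Yu. S. Kivshar, O. Bang, and P. L. Christiansen, Phys. Rev. Lett. **83**, 4740 (1999).

[5] S. K. Johansen, S. Carrasco, L. Torner, and O. Bang, arXiv:nlin/0111017.

[6] Z. Qi, arXiv:1803.08543.

[7] K. Matthies and A. Scheel, Trans. Amer. Math. Soc. **355**, 747 (2003); K. Matthies, Adv. Differential Equations **13**, 427 (2008).

[8] D. V. Else, W. W. Ho, and P. T. Dumitrescu, Phys. Rev. X **10**, 021032 (2020); see also P. T. Dumitrescu, R. Vasseur, and A. C. Potter, Phys. Rev. Lett. **120**, 070602 (2018).

[9] O. Lopes, Electron. J. Differential Equations **2009**, No. 162 (2009).

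[10] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[11] J. Bourgain, J. Anal. Math. **77**, 315 (1999).

[12] C. E. Kenig, G. Ponce, and L. Vega, Ann. Inst. H. Poincaré Anal. Non Linéaire **10**, 255 (1993).

[13] À. Jorba, R. Ramírez-Ros, and J. Villanueva, SIAM J. Math. Anal. **28**, 178 (1997).

[14] L. Kuipers and H. Niederreiter, *Uniform Distribution of Sequences* (Wiley, New York, 1974), Chap. 2.
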